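\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label={\rm(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Filt}[1]{\operatorname{Filt}(#1)}
\newcommand{\Ext}[2]{\operatorname{Ext}^{1}_{R}(#1,#2)}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title[Direct limits and categoricity]{Direct limits and categoricity in deconstructible classes of modules: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give short self-contained proofs of two theorems of \v Saroch and Trlifaj: the version of Shelah's Categoricity Conjecture for deconstructible classes of modules, and the closure under direct limits of deconstructible abstract elementary classes that are closed under direct summands and whose order refines direct summands. For a $\kappa^+$-deconstructible class, our categoricity transfer starts from any cardinal above $\kappa$, rather than above $2^\kappa$. In an Appendix, we remove the assumption on the order from the second theorem, in ZFC.
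\end{abstract}


\maketitle

\section{Introduction}

By a theorem of Faith and Walker \cite{FW}, a ring is right noetherian as soon as all its injective right modules are direct sums of modules of bounded size. Thus the existence of decompositions can force a vanishing of Ext to persist under infinite direct sums. Most classes met in homological algebra admit no such decompositions, but many are \emph{deconstructible}: their members are the transfinite extensions of modules taken from a fixed set. The flat modules, and the modules of projective dimension $\leq n$, are standard examples \cite{GT}.

Deconstructible classes entered abstract model theory through the abstract elementary classes (AECs) of roots of Ext \cite{BET}. Their categoricity was studied by Trlifaj \cite{T}, and then by \v Saroch and Trlifaj \cite{ST}. The latter paper has two main theorems. Our aim is to prove both of them, at full strength, by elementary means.

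\medskip
The first, \cite[Theorem 3.3]{ST}, derives closure of a deconstructible class under direct limits from two of the AEC axioms (see \cite{MT} for applications). The original proof imports the tree modules of \cite[Lemma 3.4]{Sa}, including decompositions of the submodules given by finite sets of branches. It continues with a double induction over sets of branches and ends with the Hill Lemma.

In Theorem \ref{t:limits}, we keep the idea of a tree with more branches than nodes, but apply it to a chain of direct summands of one module. The tree module is then defined by a single formula, and each branch comes with a projection. That projection lets us adjoin the branches one at a time, and it also splits off the direct limit at the end. A short closure argument takes the place of the Hill Lemma. The Appendix deduces that \cite[Theorem A.2]{ST}, proved there by means of an infinite game and an extra set-theoretic hypothesis, holds in ZFC.

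\medskip
The second main theorem, \cite[Theorem 4.1]{ST}, is a version of Shelah's Categoricity Conjecture: a $\kappa^+$-deconstructible class categorical in one cardinal $>2^\kappa$ is categorical in all of them. An exposition appears in \cite{Bo}, and an analogue for the classes $\operatorname{Add}(M)$ in \cite{Z}. The eventual form of the conjecture for all AECs has recently been announced in \cite{O}; we make no use of it, and deconstructible classes need not be AECs.

The proof in \cite{ST} branches according to the existence of strong splitters. It relies on Walker's decomposition theorem, the Hill Lemma, the non-categoricity theorem \cite[Theorem 2.12]{T} for regular cardinals, and a further chain of length $(2^\kappa)^{++}$. In the proof of Theorem \ref{t:cat}, all of these are replaced by one chain of length $\kappa^+$, built by the following rule: take a non-split extension by a fixed module $M$ if there is one, and otherwise double the module at hand. The doubling is the new ingredient. It makes the chain produce the vanishing of $\Ext M{M^{(\kappa)}}$ directly, in the spirit of the Faith--Walker theorem. The comparison of a chain of non-split extensions with a direct sum decomposition, and the final count of direct summands, come from \cite{T} and \cite{ST}.

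\section{Preliminaries}

Throughout, $R$ is a ring with unit and modules are right $R$-modules. We write $M^{(I)}$ and $M^I$ for the direct sum and the product of copies of $M$ indexed by a set $I$. All chains are increasing and indexed by ordinals. A chain is \emph{continuous} if its term at each limit ordinal is the union of the earlier terms.

\subsection{Abstract elementary classes}

Let $\mathcal A$ be a class of modules and $\preceq$ a partial order on $\mathcal A$. It is always understood that $\preceq$ is contained in the submodule relation, and that $\mathcal A$ and $\preceq$ are invariant under isomorphisms. We use the axioms in the form, and with the labels, of \cite{ST}.

\begin{definition} The pair $\mathbb A = (\mathcal A,\preceq)$ is an \emph{AEC} if it has the following properties.
\begin{itemize}
\item[(A1)] Let $U$ be the union of a continuous chain $(A_i \mid i<\delta)$ in $\mathcal A$ with $A_i \preceq A_{i+1}$ whenever $i+1<\delta$. Then
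\begin{enumerate}
\item $U \in \mathcal A$;
\item $A_i \preceq U$ for all $i<\delta$;
\item $U \preceq M$ for every $M \in \mathcal A$ satisfying $A_i \preceq M$ for all $i<\delta$.
\end{enumerate}
\item[(A2)] $A \preceq C$, $B \preceq C$ and $A \subseteq B$ together imply $A \preceq B$.
\item[(A3)] For some cardinal $\LS(\mathbb A) \geq |R|+\aleph_0$, every submodule $X$ of a module $B \in \mathcal A$ is contained in some $A \preceq B$ with $|A| \leq |X|+\LS(\mathbb A)$.
\end{itemize}
The order $\preceq$ \emph{refines direct summands} if $A \preceq B$ holds for each $B \in \mathcal A$ and each direct summand $A \in \mathcal A$ of $B$.
\end{definition}

\subsection{Deconstructible classes}

An \emph{$\mathcal S$-filtration} of a module $M$ is a continuous chain $(M_\alpha \mid \alpha \leq \sigma)$ leading from $M_0=0$ to $M_\sigma=M$ whose factors $M_{\alpha+1}/M_\alpha$ are isomorphic to members of the class $\mathcal S$. The modules admitting one form the class $\Filt{\mathcal S}$. By refining filtrations, we see that $\Filt{\Filt{\mathcal S}} = \Filt{\mathcal S}$; in particular, this class is closed under direct sums.

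A class is \emph{deconstructible} if it equals $\Filt{\mathcal S}$ for a set $\mathcal S$, and \emph{$\kappa^+$-deconstructible} if the members of $\mathcal S$ can be taken $\leq\kappa$-presented. For $\kappa \geq |R|+\aleph_0$, this just means that they have cardinality $\leq\kappa$.

\subsection{Categoricity}

A class of modules is \emph{$\lambda$-categorical} if, up to isomorphism, it has exactly one member of cardinality $\lambda$.

\subsection{Set-theoretic facts}

Apart from the basic properties of Ext, we only need three textbook facts.

\begin{itemize}
\item[(F1)] An isomorphism-closed class of modules is closed under direct limits, provided it is closed under direct limits of systems indexed by limit ordinals. This is the usual consequence of Iwamura's lemma, cf.\ \cite[1.6 and 1.7]{AR}.
\item[(F2)] (K\"onig) If $\nu_j<\lambda_j$ are cardinals for $j<\mu$, then $\sum_{j<\mu}\nu_j < \prod_{j<\mu}\lambda_j$, see \cite[Chapter 5]{J}.
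\item[(F3)] If $\kappa$ is infinite and $h\colon\kappa^+\to\kappa^+$, then the limit ordinals $\gamma<\kappa^+$ such that $h(\alpha)<\gamma$ for all $\alpha<\gamma$ form a club (a closed unbounded subset) in $\kappa^+$, see \cite[Chapter 8]{J}.
\end{itemize}

\section{Closure under direct limits}\label{s:limits}

The hypotheses of \cite[Theorem 3.3]{ST} are the following.

\begin{itemize}
\item[(H)] \emph{$\mathcal S$ is a set of modules, the class $\mathcal A = \Filt{\mathcal S}$ is closed under direct summands, and $\preceq$ is a partial order on $\mathcal A$ which refines direct summands and satisfies} (A1)(i) \emph{and} (A1)(iii).
\end{itemize}

Our first lemma is well known. It is usually derived from the Hill Lemma \cite[Theorem 7.10]{GT}, but it has a direct proof (compare the use of elementary submodels in \cite{C}).

\begin{lemma}\label{l:quotient} Let $\nu \geq |R|+\aleph_0$ and let $\mathcal S$ consist of modules of cardinality $\leq\nu$. If $L \in \Filt{\mathcal S}$, then each subset $D \subseteq L$ with $|D| \leq \nu$ lies in a submodule $P \subseteq L$ such that $|P| \leq \nu$ and $L/P \in \Filt{\mathcal S}$.
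\end{lemma}

\begin{proof} Take an $\mathcal S$-filtration $(M_\alpha \mid \alpha\leq\sigma)$ of $L$, and write $M_{\alpha+1} = M_\alpha + G_\alpha$ for submodules $G_\alpha$ of cardinality $\leq\nu$. Each $0 \neq x \in L$ lies in $M_{\alpha+1}\setminus M_\alpha$ for a unique $\alpha=\alpha(x)$. In $\omega$ steps, we enlarge $D$ to a submodule $P$ of cardinality $\leq\nu$ that contains $G_{\alpha(x)}$ for all $0 \neq x \in P$. By the modular law,
\[ (M_{\alpha+1}+P)/(M_\alpha+P) \cong M_{\alpha+1}/\bigl(M_\alpha+(P\cap M_{\alpha+1})\bigr). \]
If $P\cap M_{\alpha+1} \subseteq M_\alpha$, this is $M_{\alpha+1}/M_\alpha$. Otherwise $G_\alpha \subseteq P$, and it is zero. So after deleting repetitions, $((M_\alpha+P)/P \mid \alpha\leq\sigma)$ is an $\mathcal S$-filtration of $L/P$.
\end{proof}

In the next lemma, the chain need not be continuous.

\begin{lemma}\label{l:union} Assume {\rm (H)}. Let $(G_i \mid i<\delta)$ be a chain of direct summands of a module $G \in \mathcal A$, and let $U = \sum_{i<\delta}G_i$. Then $U \in \mathcal A$ and $U \preceq G$.
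\end{lemma}

\begin{proof} We use induction on $\delta$, for all $G$ at once. If $\delta$ is zero or a successor, then $U$ is a direct summand of $G$. If $\delta$ is a limit, then $U$ is the union of the continuous chain of the modules $U_j = \sum_{i<j}G_i$ ($j<\delta$). The inductive hypothesis, applied in $G_j = U_{j+1}$ and in $G$, gives $U_j \in \mathcal A$, $U_j \preceq U_{j+1}$ and $U_j \preceq G$. Now (A1)(i) and (A1)(iii) apply.
\end{proof}

We turn to our substitute for the tree modules of \cite{SlT} and \cite{Sa}. Let $\mu$ be a limit ordinal and $(K_i \mid i<\mu)$ a chain of direct summands of a module $F$. For each $i<\mu$, choose any idempotent endomorphism $p_i$ of $F$ with image $K_i$, and put $p_\mu = \id_F$.

Let $B$ be a set of functions with domain $\mu$ (the branches). For distinct $a,b \in B$, let $d(a,b)$ be the least $i$ with $a(i)\neq b(i)$, and put $d(a,a)=\mu$. Writing $\pi_a\colon F^B \to F$ for the coordinate projections, we define homomorphisms $\iota_b\colon F \to F^B$ by
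\begin{equation}\label{e:def}
\pi_a\iota_b = p_{d(a,b)} \qquad (a,b \in B),
\end{equation}
and we let $L = \sum_{b\in B}\iota_b(F)$.

\begin{lemma}\label{l:tree} In this notation, the following holds.
\begin{enumerate}
\item If $i<\mu$ and $a\restriction i = b\restriction i$, then $\iota_a$ and $\iota_b$ agree on $K_i$.
\item If {\rm (H)} holds and $F \in \mathcal A$, then $L \in \mathcal A$.
\end{enumerate}
\end{lemma}

\begin{proof} (i) Let $c \in B$. If $c\restriction i \neq a\restriction i$, then $d(c,a)=d(c,b)$, so $\pi_c\iota_a = \pi_c\iota_b$. Otherwise $d(c,a), d(c,b) \geq i$, so both $\pi_c\iota_a$ and $\pi_c\iota_b$ are the identity on $K_i$.

(ii) List $B$ without repetitions as $(b_\alpha \mid \alpha<\theta)$, and put $L_\alpha = \sum_{\beta<\alpha}\iota_{b_\beta}(F)$ for $\alpha\leq\theta$. This is a continuous chain from $0$ to $L$. Since (A1)(i) takes care of the limit steps, it suffices to show that $L_\alpha \in \mathcal A$ implies $L_{\alpha+1} \in \mathcal A$ and $L_\alpha \preceq L_{\alpha+1}$.

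Put $a=b_\alpha$. As $\pi_a\iota_a = \id_F$, the endomorphism $e = \iota_a\pi_a$ of $F^B$ is an idempotent with image $\iota_a(F) \cong F$. For $b \neq a$, formula \eqref{e:def} and part (i) give
\[ e\iota_b = \iota_a p_{d(a,b)} = \iota_b p_{d(a,b)}. \]
Hence $e(L_\alpha) = \sum_{i\in I}\iota_a(K_i) \subseteq L_\alpha$, where $I = \{d(a,b_\beta) \mid \beta<\alpha\} \subseteq \mu$. For $X = L_\alpha \cap \Ker e$, we obtain
\[ L_\alpha = X \oplus \sum_{i\in I}\iota_a(K_i) \qquad\text{and}\qquad L_{\alpha+1} = X \oplus \iota_a(F). \]
So $X \in \mathcal A$, and therefore $L_{\alpha+1} \in \mathcal A$. Moreover, $L_\alpha$ is the sum of the well-ordered chain $(X\oplus\iota_a(K_i) \mid i \in I)$ of direct summands of $L_{\alpha+1}$. Thus $L_\alpha \preceq L_{\alpha+1}$ by Lemma \ref{l:union}.
\end{proof}

We are ready for the first main theorem of \cite{ST}.

\begin{theorem}\label{t:limits} If {\rm (H)} holds, then $\mathcal A$ is closed under direct limits.
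\end{theorem}

\begin{proof} By (F1), we need only consider the direct limit $C$ of a system $(C_i, f_{ji} \mid i\leq j<\mu)$ in $\mathcal A$, where $\mu$ is a limit ordinal. We use its standard presentation (cf.\ \cite[\S 4]{PPT}). Put $F = \bigoplus_{i<\mu}C_i \in \mathcal A$, and let $K_j$ be the kernel of the retraction $\bigoplus_{i\leq j}C_i \to C_j$ with components $f_{ji}$. Then $(K_j \mid j<\mu)$ is a chain of direct summands of $F$, and its union $K$ is the kernel of the canonical epimorphism $F \to C$.

Let $\kappa$ be an infinite cardinal bounding the cardinalities of $R$, of $F$, and of all members of $\mathcal S$. By recursion on $j<\mu$, define the set $T_j = \prod_{i<j}\lambda_i$ and the cardinals $\nu_j = |T_j|+\kappa$ and $\lambda_j = \nu_j^+$. Let $B$ be the set $\prod_{j<\mu}\lambda_j$, and $\nu = \sum_{j<\mu}\nu_j$. Then $\kappa \leq \nu < |B|$ by (F2).

The module $L$ built from these data is in $\mathcal A$ by Lemma \ref{l:tree}(ii). By Lemma \ref{l:tree}(i), $\iota_b(K_j)$ depends only on $b\restriction j \in T_j$, so the set $D = \bigcup_{b\in B}\iota_b(K)$ has cardinality $\leq\nu$. Lemma \ref{l:quotient} provides a submodule $P \supseteq D$ of $L$ with $|P|\leq\nu$ and $L/P \in \mathcal A$.

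Each element of $P$ lies in the sum of finitely many modules $\iota_b(F)$. As $\nu<|B|$, there is $a \in B$ such that $P \subseteq \sum_{b\neq a}\iota_b(F)$. Then $\pi_a(P) \subseteq K$ by \eqref{e:def}, while $\iota_a(K) \subseteq P$. So $\iota_a$ and $\pi_a$ induce homomorphisms
\[ F/K \longrightarrow L/P \longrightarrow F/K \]
whose composite is the identity. Hence $C \cong F/K$ is isomorphic to a direct summand of $L/P$, and $C \in \mathcal A$.
\end{proof}

\section{Categoricity transfer for deconstructible classes of modules}\label{s:cat}

This section is independent of the previous one. We prove the following result, whose case $\lambda \geq (2^\kappa)^+$ is \cite[Theorem 4.1]{ST}.

\begin{theorem}\label{t:cat} Let $\kappa \geq |R|+\aleph_0$, and let $\mathcal D$ be a $\kappa^+$-deconstructible class of modules which is $\lambda$-categorical for some $\lambda>\kappa$. Then $\mathcal D$ is $\mu$-categorical whenever $\mu>2^\kappa$ or $\mu\geq\lambda$.
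\end{theorem}

For the rest of the section, $\kappa$, $\lambda$ and $\mathcal D$ are as in the theorem, and \emph{small} means of cardinality $\leq\kappa$. Since $\mathcal D$ has a non-zero member, we can fix a small module $0 \neq M \in \mathcal D$. Then $M^{(\mu)}$ is a member of $\mathcal D$ of cardinality $\mu$, for each $\mu\geq\kappa$.

Two routine closure arguments bring the information from $\lambda$ down to $\kappa$ and $\kappa^+$.

\begin{lemma}\label{l:down} Let $N \in \mathcal D$ and $|N| \leq \lambda$.
\begin{enumerate}
\item $N$ is isomorphic to a direct summand of $M^{(\lambda)}$.
\item If $N$ is small and non-zero, then $N^{(\kappa)} \cong M^{(\kappa)}$.
\item If $N$ is the union of a continuous chain $(N_\alpha \mid \alpha<\kappa^+)$ of small modules, then $N_\gamma$ is a direct summand of $N$ for all $\gamma$ in a club of $\kappa^+$.
\end{enumerate}
\end{lemma}

\begin{proof} (i) By categoricity, $N \oplus M^{(\lambda)} \cong M^{(\lambda)}$.

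(ii) By categoricity, there is an isomorphism $f\colon N^{(\lambda)} \to M^{(\lambda)}$. As $M$ and $N$ are small, we can enlarge $\kappa$ in $\omega$ steps to a set $J \subseteq \lambda$ of cardinality $\kappa$ with $f(N^{(J)}) \subseteq M^{(J)}$ and $f^{-1}(M^{(J)}) \subseteq N^{(J)}$. Then $N^{(J)} \cong M^{(J)}$.

(iii) By (i), we may assume that $N \subseteq M^{(\lambda)}$ and that there is a retraction $r\colon M^{(\lambda)} \to N$. Let $J_\alpha \subseteq \lambda$ be the union of the supports of the elements of $N_\alpha$. The module $r(M^{(J_\alpha)})$ is small, so it lies in $N_{h(\alpha)}$ for some $h(\alpha)<\kappa^+$. Let $\gamma$ be in the club given by (F3). Then $J_\gamma = \bigcup_{\alpha<\gamma}J_\alpha$, so $r$ retracts $M^{(J_\gamma)}$ onto $N_\gamma$. Thus $N_\gamma$ is a direct summand of $M^{(J_\gamma)}$, hence of $M^{(\lambda)}$, and hence of $N$.
\end{proof}

The main step shows that $M$ is a \emph{strong splitter} in the sense of \cite{T}.

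\begin{lemma}\label{l:splitter} $\Ext M{M^{(I)}} = 0$ for every set $I$.
\end{lemma}

\begin{proof} Define a continuous chain $(N_\alpha \mid \alpha<\kappa^+)$ of small modules in $\mathcal D$, starting with $N_0=M$, as follows.
\begin{itemize}
\item If $\Ext M{N_\alpha} \neq 0$, choose a non-split extension $0 \to N_\alpha \hookrightarrow N_{\alpha+1} \to M \to 0$.
\item If $\Ext M{N_\alpha} = 0$, let $N_{\alpha+1} = N_\alpha \oplus N_\alpha'$ with $N_\alpha' \cong N_\alpha$.
\end{itemize}
Let $N$ be its union. All the factors $N_{\alpha+1}/N_\alpha$ lie in $\mathcal D$, so $N$ and all the $N/N_\alpha$ are members of $\mathcal D$ of cardinality $\leq\kappa^+\leq\lambda$. We claim that
\begin{equation}\label{e:split}
N_\alpha \text{ is a direct summand of } N \quad\Longleftrightarrow\quad \Ext M{N_\alpha}=0.
\end{equation}
Indeed, if $\Ext M{N_\alpha} \neq 0$, then $N_\alpha$ is not even a direct summand of $N_{\alpha+1}$. If $\Ext M{N_\alpha} = 0$, then $\Ext{M^{(\lambda)}}{N_\alpha}=0$, whence $\Ext{N/N_\alpha}{N_\alpha}=0$ by Lemma \ref{l:down}(i).

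Let $S$ be the set of all $\alpha<\kappa^+$ satisfying the conditions in \eqref{e:split}. If $\alpha \in S$, then $N_{\alpha+1} \cong N_\alpha\oplus N_\alpha$, so $\alpha+1 \in S$ by the right-hand condition. By the left-hand condition and Lemma \ref{l:down}(iii), $S$ contains a club, and hence a strictly increasing continuous sequence $(\gamma(i) \mid i\leq\kappa)$. Put $A = N_{\gamma(0)}$.

For each $i<\kappa$, both inclusions
\[ N_{\gamma(i)} \subseteq N_{\gamma(i)+1} \subseteq N_{\gamma(i+1)} \]
split. The cokernel of the first one is isomorphic to $N_{\gamma(i)}$, which has $A$ as a direct summand. So $N_{\gamma(i+1)} = N_{\gamma(i)} \oplus A_i \oplus Y_i$ for some submodules $A_i \cong A$ and $Y_i$. By continuity,
\[ N_{\gamma(\kappa)} = A \oplus \bigoplus_{i<\kappa}(A_i\oplus Y_i). \]
As $\gamma(\kappa) \in S$, we get $\Ext M{A^{(\kappa)}}=0$. By Lemma \ref{l:down}(ii), this says that $\Ext M{M^{(\kappa)}}=0$.

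Finally, write $M \cong R^{(\kappa)}/K$. Since $K$ is small, each homomorphism $K \to M^{(I)}$ has its image in $M^{(J)}$ for some $J \subseteq I$ with $|J|\leq\kappa$, and therefore extends to $R^{(\kappa)}$. Thus $\Ext M{M^{(I)}}=0$.
\end{proof}

It remains to split a filtration and to count its factors, as in \cite[Proposition 1.1]{T}, \cite[Lemma 4.5]{ST} and \cite{Z}.

\begin{proof}[Proof of Theorem \ref{t:cat}] Let $\mu>2^\kappa$ or $\mu\geq\lambda$, and let $D \in \mathcal D$ have cardinality $\mu$. We show that $D \cong M^{(\mu)}$.

Take a filtration $(D_\alpha \mid \alpha\leq\sigma)$ of $D$ whose factors are small non-zero members of $\mathcal D$. By recursion, we choose a complement $C_\alpha$ of $D_\alpha$ in $D_{\alpha+1}$. This is possible: by Lemma \ref{l:down}(i), both $D_{\alpha+1}/D_\alpha$ and $D_\alpha = \bigoplus_{\beta<\alpha}C_\beta$ are isomorphic to direct summands of direct sums of copies of $M$, so $\Ext{D_{\alpha+1}/D_\alpha}{D_\alpha}=0$ by Lemma \ref{l:splitter}. Hence $D = \bigoplus_{\alpha<\sigma}C_\alpha$, and this sum has exactly $\mu$ terms because $\mu>\kappa$.

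If $\mu\geq\lambda$, divide the terms into $\mu$ groups of size $\lambda$. By categoricity, the sum of each group is isomorphic to $M^{(\lambda)}$, so $D \cong M^{(\mu)}$.

If $\mu>2^\kappa$, call a term \emph{rare} in case it is isomorphic to fewer than $\kappa$ terms. Small modules are quotients of $R^{(\kappa)}$, so they have at most $2^\kappa$ isomorphism types, and at most $2^\kappa$ terms are rare. The other terms can be divided into $\mu$ groups, each consisting of $\kappa$ isomorphic modules. By Lemma \ref{l:down}(ii), the sum of each group is isomorphic to $M^{(\kappa)}$. Now add the rare terms to pairwise distinct groups. This does not change the isomorphism types of the sums, since $C \oplus M^{(\kappa)} \cong C \oplus C^{(\kappa)} \cong C^{(\kappa)} \cong M^{(\kappa)}$ for every term $C$. Again, $D \cong M^{(\mu)}$.
\end{proof}

\begin{remark} For regular $\lambda$, Lemma \ref{l:splitter} is due to Trlifaj \cite[Theorem 2.12]{T}. The proof above treats regular and singular $\lambda$ alike. It also applies to every $\lambda$-categorical class $\mathcal D = \Filt{\mathcal D}$ containing $M$, deconstructible or not.
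\end{remark}

\appendix
\section{Theorem \ref{t:limits} for an arbitrary AEC order}

Theorem \ref{t:zfc} below was obtained in \cite[Theorem A.2]{ST} under a hypothesis on the existence of non-reflecting stationary sets. We derive it from Theorem \ref{t:limits} in ZFC. The point is that in an AEC, a split inclusion belongs to $\preceq$ once a large direct sum is added to both sides. We start with a standard L\"owenheim--Skolem argument.

\begin{lemma}\label{l:large} Let $\mathbb A = (\mathcal A,\preceq)$ be an AEC of modules closed under direct sums, $F \in \mathcal A$, and $\theta \geq |F|+\LS(\mathbb A)$. If $G \cong F^{(\theta)}$ and $H \cong F^{(\theta^+)}$, then $G \preceq G\oplus H$.
\end{lemma}

\begin{proof} Using (A3), choose subsets $I_0 \subseteq I_1 \subseteq \dotsb$ of $\theta^+$, each of cardinality $\theta$, and modules $A_n \preceq F^{(\theta^+)}$ with $F^{(I_n)} \subseteq A_n \subseteq F^{(I_{n+1})}$ for all $n<\omega$. By (A2), $A_n \preceq A_{n+1}$. So (A1)(iii) gives $F^{(I)} \preceq F^{(\theta^+)}$ for $I = \bigcup_{n<\omega}I_n$. This inclusion is isomorphic to $G \subseteq G\oplus H$.
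\end{proof}

\begin{theorem}\label{t:zfc} Let $\mathbb A = (\mathcal A,\preceq)$ be an AEC of modules such that $\mathcal A$ is deconstructible and closed under direct summands. Then $\mathcal A$ is closed under direct limits.
\end{theorem}

\begin{proof} For each cardinal $\lambda \geq \LS(\mathbb A)$, let $F_\lambda$ be the direct sum of all members of $\mathcal A$ whose underlying set is a subset of $\lambda$. Then $F_\lambda \in \mathcal A$ and $|F_\lambda| \leq 2^\lambda$. Put $G_\lambda = F_\lambda^{(2^\lambda)}$. For $A,B \in \mathcal A$ such that $A$ is a submodule of $B$, define
\[ A \preceq' B \quad\Longleftrightarrow\quad A\oplus G_\lambda \preceq B\oplus G_\lambda \text{ for all sufficiently large } \lambda. \]
This is an isomorphism-invariant partial order on $\mathcal A$. By Theorem \ref{t:limits}, it is enough to verify (H) for $\preceq'$.

Let $(A_i \mid i<\delta)$ be a chain as in (A1) for $\preceq'$, with union $U$. For all sufficiently large $\lambda$, $(A_i\oplus G_\lambda \mid i<\delta)$ is such a chain for $\preceq$. Hence $U\oplus G_\lambda \in \mathcal A$, and so $U \in \mathcal A$. If moreover $A_i \preceq' M$ for all $i<\delta$, then (A1)(iii) for $\preceq$ yields $U\oplus G_\lambda \preceq M\oplus G_\lambda$ for all sufficiently large $\lambda$. Thus $\preceq'$ satisfies (A1)(i) and (A1)(iii).

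Now let $B = A\oplus Y \in \mathcal A$ and $\lambda \geq |B|+\LS(\mathbb A)$. Put $\theta=2^\lambda$, $G = G_\lambda$ and $H = F_\lambda^{(\theta^+)}$. Up to isomorphism, each of $A$, $B$ and $Y$ occurs infinitely often as a term of the direct sums $G$ and $H$. Therefore $A\oplus G \cong G \cong B\oplus G$ and $Y\oplus H \cong H$. Applying Lemma \ref{l:large} to the two decompositions
\[ W = (B\oplus G)\oplus H = (A\oplus G)\oplus(Y\oplus H), \]
we get $B\oplus G \preceq W$ and $A\oplus G \preceq W$. By (A2), $A\oplus G \preceq B\oplus G$. So $\preceq'$ refines direct summands.
\end{proof}

\end{document}
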